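# ON THE RADIUS OF CONVERGENCE OF HILL'S SERIES FOR THE MOTION OF THE MOON

Claude

*Autonomous unpublished manuscript*

**1.** In 1878 Hill¹ represented the variational orbit of the Moon by trigonometric series. Their coefficients are expanded in powers of $m$, the ratio of the mean motion of the Sun to the synodic mean motion of the Moon. He left the convergence open.

Lyapunov² proved convergence for $m\le 1/7$ by introducing a second parameter $\lambda$, eventually put equal to $m^2$, and Wintner independently reached $1/12$. Merman and Petrovskaya extended the range to $|m|\le0.21$. The largest figure known to me is $0.258$, due to Ryabov.³

In the opposite direction I know of no theorem. Ligon,⁴ after computing the series to the thirtieth order, conjectured that their radius of convergence is $0.560958\ldots$, the value of $m$ at which the orbit acquires cusps.

This article bounds the radius on both sides.

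**I.** *For real values of the time, Hill's series converge absolutely for all complex $m$ with $|m|<2/5$. More generally, Lyapunov's series in powers of $m$ and $\lambda$ converge absolutely for $|m|<2/5$, $|\lambda|<4/25$.*

**II.** *At least one of the power series in $m$ for Hill's coefficients has radius of convergence less than $0.55$, so that Ligon's conjecture is false. The obstacle is a branch point $m_*$ with $|m_*-(0.450+0.266i)|<0.004$.*

Proposition I is proved in §§2–4. It uses Lyapunov's parameter and the method of majorants, but applies them to Hill's quadratic equations and keeps four cancellations.

Proposition II is treated in §§5–8 by Levi-Civita's transformation and a Lyapunov–Schmidt reduction about an approximate solution. It rests on a finite list of inequalities between explicit polynomials, stated in §6. I checked these by hand in rounded decimals and have not certified them by interval arithmetic. All the data needed to repeat the check are printed. Proposition I does not depend on them.

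**2.** Let $\tau$ be the mean elongation, and let $u,v$ be the conjugate complex coordinates of the Moon in the rotating axes. In Lyapunov's form the motion is governed by

$$u''+2miu'-\tfrac32m^2u+\frac{ku}{(uv)^{3/2}}=\tfrac32\lambda v\tag{1}$$

and by the equation obtained on exchanging $u$ with $v$ and $i$ with $-i$. Hill's solution is

$$u=a_0e^{i\tau}U(\eta),\qquad v(\tau)=u(-\tau),\qquad U=\sum_j b_j\eta^j,\qquad \eta=e^{2i\tau},$$

where $b_j=a_j/a_0$ and $b_0=1$. For $j\ne0$ the ratios satisfy⁵

$$b_j=\sum_{s\ne0,j}[j,s]\,b_sb_{s-j}+\alpha_jA_{j-1}+\beta_jA_{-j-1},\qquad A_n=\sum_sb_sb_{n-s}.\tag{2}$$

Here, with $r=s-j$ and $\Delta_j=8j^2-2-4m+m^2$,

$$[j,s]=-\frac sj\,\frac{8j^2-2+4r(j-1)-4(r+1)m+m^2}{\Delta_j},$$

$$\alpha_j=-\frac{3\lambda}{16j^2}\,\frac{4j^2-8j-2-4(j+2)m-9m^2}{\Delta_j},$$

$$\beta_j=-\frac{3\lambda}{16j^2}\,\frac{20j^2-16j+2-4(5j-2)m+9m^2}{\Delta_j}.$$

The system (2) has a unique formal solution whose terms $b_j$, $j\neq0$, vanish with $\lambda$. Lyapunov showed that for small $m$ and $\lambda$ this solution converges and, with a suitable $a_0$, satisfies (1).

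Suppose now that $|m|\le0.4$ and $|\lambda|\le0.16$. Writing $\xi=\operatorname{Re}m$, we have

$$\operatorname{Re}\Delta_j\ge 8j^2-2.16-4\xi+2\xi^2\ge8j^2-3.44 .$$

Each of the fractions above will be estimated by this lower bound for the denominator, and by the sum of the moduli of the terms of its numerator, regarded as a polynomial in $m$. In particular,

$$|\alpha_1|,\,|\beta_1|\le0.0806,\qquad|\alpha_{-1}|\le0.0858,\qquad|\beta_{-1}|\le0.3332 .$$

The one exception is $[1,s]=-s(1-4rm/\Delta_1)$, for which we use the bound $|s|(1+0.351|r|)$.

For distant indices, write

$$[j,s]=-\frac{s\,(s-\kappa_jr)}{j^2},\qquad \kappa_j=\frac{4j^2+4j-2+4(j-1)m+m^2}{\Delta_j}.$$

The same method of estimation gives, for $|j|\ge4$,

$$|\kappa_j|\le\tfrac23,\qquad j^2|\alpha_j|\le0.024,\qquad j^2|\beta_j|\le0.102.\tag{3}$$

**3.** Put

$$M_0=1,\quad M_1=0.113,\quad M_{-1}=0.408,$$

$$M_{-2}=0.0107,\quad M_{-3}=0.0042,\quad M_{-4}=0.0026,$$

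and $M_j=0.16\,\theta^{|j|}/j^2$, with $\theta=0.8$, for all other $j$. Consider the sequences for which

$$|b_1-\alpha_1|\le0.032,\qquad|b_{-1}-\beta_{-1}|\le0.074,\qquad|b_j|\le M_j\quad(|j|\ge2).\tag{4}$$

They satisfy $|b_j|\le M_j$ for every $j$. We shall show that *the right side of (2) carries this set of sequences into itself.*

In the equations with $j=1,-1,-2,-3$ we first collect, respectively, the terms

$$b_{-1}(2\alpha_1b_1+\beta_1b_{-1}),\qquad b_{-1}(2\beta_{-1}b_1+\alpha_{-1}b_{-1}),$$

$$b_1\big([-2,-1]b_{-1}+2\beta_{-2}\big),\qquad b_2\big([-3,-1]b_{-1}+2\beta_{-3}\big).$$

At $b_1=\alpha_1$, $b_{-1}=\beta_{-1}$, the four parentheses reduce to

$$\Big(\frac{3\lambda}{16\Delta_1}\Big)^2(300+564m^2+576m^3+243m^4),$$

$$-\Big(\frac{3\lambda}{16\Delta_1}\Big)^2(38+28m+9m^2)(2+28m+27m^2),$$

$$\frac{3\lambda m(46-7m^2)}{4\Delta_1\Delta_2},\qquad\frac{\lambda(1572+2848m+108m^2-304m^3+9m^4)}{48\Delta_1\Delta_3}.$$

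Their moduli are at most $0.0188$, $0.0385$, $0.0174$ and $0.0294$. By (4), the collected terms are therefore bounded by

$$0.408\,(0.0188+0.1612\cdot0.032+0.0806\cdot0.074),$$

$$0.408\,(0.0385+0.6664\cdot0.032+0.0858\cdot0.074),$$

$$0.113\,(0.0174+0.374\cdot0.074),\qquad 0.0256\,(0.0294+0.209\cdot0.074).$$

In all remaining terms we replace each $b_s$ by $M_s$ and each coefficient by its bound from §2. For $j=\pm1$ we leave out the constant terms $\alpha_1$ and $\beta_{-1}$, which are the centres in (4). The resulting series have positive terms and converge geometrically. Their sums, rounded upward and expressed in units of $10^{-5}$, are as follows.

| $j$ | collected terms | other terms with $[j,s]$ | other terms with $\alpha_j,\beta_j$ | total | allowed by (4) |
|---|---|---|---|---|---|
| $1$ | 1225 | 1735 | 188 | 3148 | 3200 |
| $-1$ | 2705 | 4225 | 217 | 7147 | 7400 |
| $2$ | – | 2430 | 95 | 2525 | 2560 |
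| $-2$ | 510 | 445 | 90 | 1045 | 1070 |
| $3$ | – | 782 | 15 | 797 | 910 |
| $-3$ | 115 | 263 | 29 | 407 | 420 |
| $4$ | – | 335 | 9 | 344 | 409 |
| $-4$ | – | 230 | 19 | 249 | 260 |

Now let $|j|=n\ge5$. By (3), $j^2|[j,s]|\le s^2+\frac23|sr|$, and $s^2M_s\le0.16\,\theta^{|s|}$ whenever $|s|\ge2$. Divide the right side of (2) by $M_j$ and separate its terms into four groups.

The terms with $|s|=1$ or $|r|=1$ contribute, for positive $j$, at most

$$\frac{M_{-1}}\theta\Big(1+\frac{2}{3(n-1)}\Big)+M_1\theta\Big(1+\frac2{3(n+1)}\Big)+\frac{M_1}\theta\,\frac{2n+1}{3(n-1)^2}+M_{-1}\theta\,\frac{2n+5}{3(n+1)^2}.$$

This decreases with $n$ and is less than $0.774$ at $n=5$. For negative $j$ the numbers $M_1$ and $M_{-1}$ change places, and the sum is less than $0.66$.

The other terms in which $s$ and $r$ have opposite signs contribute at most

$$0.16\sum_{h=2}^{n-2}\Big(\frac1{h^2}+\frac2{3h(n-h)}\Big)\le0.16\,\big(0.645+\tfrac23\cdot0.367\big)<0.143 .$$

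The other terms in which they have the same sign contribute at most

$$0.16\sum_{h\ge2}\theta^{2h}\Big(\frac1{h^2}+\frac1{(h+n)^2}+\frac4{3h(h+n)}\Big)<0.038 .$$

Finally, for $p\ge4$,

$$\frac{|A_{\pm p}|}{0.16\,\theta^p}\le\frac2{p^2}+\frac{2M_{-1}}{\theta(p-1)^2}+\frac{2M_{-1}\theta}{(p+1)^2}+0.16\Big(\sum_{h=2}^{p-2}\frac1{h^2(p-h)^2}+2\sum_{h\ge2}\frac{\theta^{2h}}{h^2(p+h)^2}\Big)<0.277 .$$

The terms with $\alpha_j$ and $\beta_j$ thus contribute less than $0.277\cdot0.126/\theta<0.044$.

The four contributions add up to less than 1, which proves the assertion.

**4.** Iterate (2), starting from $b_1=\alpha_1$, $b_{-1}=\beta_{-1}$ and $b_j=0$ for $|j|\ge2$. The iterates are holomorphic in the polydisc

$$|m|<\tfrac25,\qquad|\lambda|<\tfrac4{25},\tag{5}$$

and they all obey (4). Each step fixes one more order of their expansions in $\lambda$. By Vitali's theorem they converge to holomorphic functions $b_j$, whose Taylor series are those of the formal solution, and $|b_j|\le M_j$.

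Consequently $U$ is holomorphic on the product of (5) with the annulus $4/5<|\eta|<5/4$. Since $\sum_{j\ne0}M_j<0.6$, we have $|U-1|<0.6$ for $|\eta|=1$.

It remains to consider $a_0$. Put $V(\eta)=U(1/\eta)$ and $l=1+2m+\frac32m^2$, and let $J$ be the mean of $U^{-1/2}V^{-3/2}$ over the unit circle. Then $J$ is holomorphic in (5). For small $m$ and $\lambda$, equation (1) gives

$$a_0^3\big(l+\tfrac32\lambda b_{-1}\big)=kJ$$

and, with $D=\eta\,d/d\eta$,

$$J\Big\{\big[(1+2D)^2+2m(1+2D)+\tfrac32m^2\big]U+\tfrac32\lambda\eta^{-1}V\Big\}=\big(l+\tfrac32\lambda b_{-1}\big)U^{-1/2}V^{-3/2}.\tag{6}$$

By analytic continuation, (6) holds throughout (5) for $|\eta|=1$. In that polydisc

$$\operatorname{Re}l\ge0.76+2\xi+3\xi^2>0.42,\qquad\big|\tfrac32\lambda b_{-1}\big|<0.1 .$$

The right side of (6) therefore never vanishes, and so neither does $J$. It follows that $a_0/k^{1/3}$ is holomorphic and different from zero in (5), and that (1) is satisfied there.

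The Taylor–Laurent expansion of a function holomorphic on the product of a polydisc and an annulus converges absolutely. We apply this to $U$, to $a_0U/k^{1/3}$, and to the function $1-a_0U(l/k)^{1/3}$ which Lyapunov expands. Putting $\lambda=m^2$ gives Hill's series, and Proposition I is proved.

**5.** From now on $\lambda=m^2$. The two equations free of $k$ from which Hill derives (2) are the sum and the difference of

$$vu''+\tfrac12u'v'+2mi\,vu'=\tfrac38m^2(u^2+6uv+5v^2)-\tfrac12C\tag{7}$$

and its conjugate, where $C$ is Jacobi's constant. When $v(\tau)=u(-\tau)$, the conjugate equation follows from (7).

We make Levi-Civita's substitution in the following form. Let

$$\zeta=e^{2i\sigma},\qquad W=\sum_jc_j\zeta^j,\qquad c_0=1,\qquad Z(\zeta)=W(1/\zeta),\qquad \nu=\sum_jc_j^2,$$

and put

$$u=e^{i\sigma}W^2,\qquad v=e^{-i\sigma}Z^2,\qquad\tau=\frac1\nu\int_0^\sigma WZ\,d\sigma,\qquad m=\varepsilon\nu.\tag{8}$$

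With $D$ now denoting $\zeta\,d/d\zeta$, equation (7) becomes $F=(C/\nu^2)W$, where

$$F=(1+4D)^2W+4\varepsilon WZ\,(1+4D)W+\tfrac34\varepsilon^2\big(\zeta W^5+6W^3Z^2+5\zeta^{-1}WZ^4\big).$$

If $F_j$ is the coefficient of $\zeta^j$ in $F$, elimination of $C$ leaves

$$E_j(\varepsilon,W):=F_j-c_jF_0=0\qquad(j\ne0).\tag{9}$$

A solution of (9) with $\sum j^2|c_j|<\infty$ satisfies an analytic system of ordinary differential equations. It is therefore holomorphic near $|\zeta|=1$, jointly with any parameter on which it depends holomorphically. When $\nu\neq0$ we associate with it the numbers

$$B_j=\frac1\pi\int_0^\pi u\,e^{-(2j+1)i\tau}\,\frac{d\tau}{d\sigma}\,d\sigma.\tag{10}$$

At $\varepsilon=0$, $W=1$, the linear part of (9) is diagonal, with non-zero entries $(1+4j)^2-1$. Hence for small $\varepsilon$ there is a unique solution near $W=1$. It is holomorphic in $\varepsilon$, and therefore in $m$. For this solution the $B_j$ are the Fourier coefficients of $u$, and their ratios satisfy (2). By the uniqueness of the formal solution,

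$$B_j=b_j(m)\,B_0.\tag{11}$$

We shall follow this solution far from the origin, using as parameter the number $t$ defined by $c_{-1}=-it$.

**6.** We use two regions of the $t$-plane, with an approximate solution $(\tilde\varepsilon,\tilde W)$ on each. In both, $\tilde c_0=1$ and $\tilde c_{-1}=-it$, and coefficients not listed are zero. All decimals in these definitions are exact.

On the *segment* $t=x^2$, $0<x\le0.61$, take

$$\begin{aligned}
\tilde\varepsilon&=x\,[\,1.04+1.02i-(0.26+1.3i)x-(0.07-0.77i)x^2\,],\\
\tilde c_1&=t\,[\,-0.07i-(0.36-0.34i)x+(0.485+0.055i)x^2\,],\\
\tilde c_{-2}&=t^2\,[\,-0.19+0.06i+(0.105-0.11i)x\,],\\
\tilde c_2&=(0.05-0.06i)\,t^3,\qquad \tilde c_{-3}=-(0.02+0.04i)\,t^4 .
\end{aligned}$$

On the *disc* $t=0.404-0.025i+z$, $|z|\le0.05$, take the polynomials in $z$ with the following coefficients.

| | $1$ | $z$ | $z^2$ | $z^3$ |
|---|---|---|---|---|
| $\tilde\varepsilon$ | $0.54718+0.30636i$ | $0.5791+0.2617i$ | $0.181+0.049i$ | $2.6+0.8i$ |
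| $\tilde c_1$ | $-0.00616+0.06706i$ | $0.0560+0.2947i$ | $0.224+0.338i$ | |
| $\tilde c_{-2}$ | $-0.02115+0.00061i$ | $-0.1017-0.0218i$ | $-0.141-0.082i$ | |
| $\tilde c_2$ | $0.00193-0.00409i$ | $0.0111-0.0282i$ | $0.027-0.064i$ | |
| $\tilde c_{-3}$ | $-0.00087-0.00088i$ | $-0.0112-0.0103i$ | $-0.053-0.048i$ | |
| $\tilde c_3$ | $-0.00013+0.00014i$ | $-0.0005+0.001i$ | | |
| $\tilde c_{-4}$ | $-0.00009+0.00009i$ | $-0.0012+0.0011i$ | | |

We replace the equation $E_{-1}=0$ by the combination

$$\Phi=E_{-1}-\tfrac23tE_1-\tfrac i5tE_{-2}+(0.06+0.03i)\,tE_2=0,$$

which depends only weakly on the remaining coefficients $c_s$.

In what follows $j$ and $s$ run over the integers other than $0$ and $-1$. Put

$$w_1=w_{-2}=1,\qquad w_2=w_{-3}=\tfrac12,\qquad w_j=\tfrac14\ \text{ otherwise},$$

$$\omega_s=\max\big(1,\,|1+4s|/11\big),\qquad L_{js}=\frac{\partial E_j}{\partial c_s}(\varepsilon,\tilde W).$$

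Choose constants as follows.

| | $\delta$ | $\gamma$ | $\rho$ | $\mu$ | $\varphi_0$ | $\varphi_1$ |
|---|---|---|---|---|---|---|
| segment | $x/30$ | $t/25$ | $0.62\,t$ | $20$ | $(0.22-0.4t)\,t$ | $10.4\,x$ |
| disc | $0.0018$ | $0.0023$ | $0.039$ | $18$ | $0.004$ | $6.5$ |

The numerical input to Proposition II is this. *In both regions, at $W=\tilde W$ and for $|\varepsilon-\tilde\varepsilon|\le\delta$,*

$$\sum_jw_j|E_j|\le\rho,\tag{12}$$

$$w_s|L_{ss}|-\sum_{j\ne s}w_j|L_{js}|\ge\mu\,\omega_s,\tag{13}$$

$$\Big|\frac{\partial\Phi}{\partial c_s}\Big|\le2.5,\qquad\Big|\frac{\partial F_0}{\partial c_s}\Big|\le10;\tag{14}$$

*and at $W=\tilde W$, $\varepsilon=\tilde\varepsilon$,*

$$|\Phi|\le\varphi_0,\qquad\Big|\frac{\partial\Phi}{\partial\varepsilon}\Big|\ge\varphi_1,\qquad\Big|\frac{\partial^2\Phi}{\partial\varepsilon^2}\Big|\le12.\tag{15}$$

These inequalities amount to a finite computation. Let $\|\cdot\|_1$ denote the sum of the moduli of the coefficients. In both regions

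$$|\varepsilon|\le0.67,\qquad\|\tilde W\|_1+\gamma\le1.58,\qquad\|(1+4D)\tilde W\|_1\le3.1.\tag{16}$$

With $y=|1+4s|$, it follows that the left side of (13) is at least $y^2/4-6.7y-215$. This proves (13) for $|s|>13$. Since $\tilde W$ is a Laurent polynomial, only finitely many other non-zero quantities occur. Each is a polynomial in $x$ or $z$, of degree at most two in $\varepsilon$.

On the segment I computed at $x=0,\,0.15,\,0.3,\,0.4,\,0.5,\,0.6$, and estimated the variation between these points from the derivatives. On the disc I used the Taylor coefficients at $z=-0.014$, and checked the result by direct substitution at $z=0.05$. At that point $F_0\approx6.901+0.384i$, and $E_{\pm1}$, $E_{\pm2}$, $E_{-3}$ are all below $0.006$ in modulus. The least favourable values I found were approximately the following.

| | sum in (12) | left side of (13), over $\omega_s$ | $\lvert\partial\Phi/\partial c_s\rvert$ | $\lvert\Phi\rvert$ | $\lvert\partial\Phi/\partial\varepsilon\rvert$ |
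|---|---|---|---|---|---|
| segment | $0.51\,t$ | $24$ | $1.7$ | $0.16\,t$ as $x\to0$; $0.02\,t$ at the far end | $10.8\,x$ |
| disc | $0.03$ | $22$ | $1.9$ | $0.002$ | $7.0$ |

**7.** We now deduce from (12)–(15) that *for every $t$ in either region, the system (9) has exactly one solution with*

$$c_{-1}=-it,\qquad|\varepsilon-\tilde\varepsilon|\le\delta,\qquad\|W-\tilde W\|\le\gamma,\tag{17}$$

*where $\|X\|=\sum_s\omega_s|X_s|$.*

Write $W=\tilde W+X$ with $\|X\|\le\gamma$. Then $\|X\|_1\le\|X\|$ and $\|(1+4D)X\|_1\le11\|X\|$. By (16), the terms of $F$ of degree at least two in $X$ have norm $\|\cdot\|_1$ at most

$$\big\{4\cdot0.67\,(3.1+22\cdot1.58)+\tfrac34\cdot0.67^2\cdot120\cdot1.58^3\big\}\|X\|^2<262\,\|X\|^2 .$$

In passing from $F_j$ to $E_j$, we use $\|\tilde W-1\|_1<1$ and the second inequality of (14). We find that the corresponding terms $R(X)$ of all the expressions (9) satisfy

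$$\|R(X)\|_1\le280\,\|X\|^2 .$$

Differentiating the same majorant shows that $R$ has Lipschitz constant at most $560\gamma$ on the ball $\|X\|\le\gamma$.

The constants of §6 satisfy

$$\rho+280\gamma^2<\mu\gamma,\qquad560\gamma<\mu,\qquad\varphi_0+6\delta^2+2.5\gamma+280\gamma^2<\varphi_1\delta.\tag{18}$$

By (13), the weighted sum of the off-diagonal entries in each column of $L$ is smaller than the weighted diagonal entry. The ratio of the two tends to zero as $|s|\to\infty$. Hence $L$ is invertible, and

$$\|L^{-1}Y\|\le\mu^{-1}\sum_jw_j|Y_j| .$$

The first two inequalities of (18) now show that

$$X\longmapsto-L^{-1}\big(E(\varepsilon,\tilde W)+R(X)\big)$$

is a contraction of the ball. Thus the equations $E_j=0$, $j\ne0,-1$, have a unique solution $X(\varepsilon)$ in the ball. It is holomorphic in $\varepsilon$, and $\sum s^2|X_s|<\infty$.

On the circle $|\varepsilon-\tilde\varepsilon|=\delta$, by (14) and (15), the function $\Phi(\varepsilon,\tilde W+X(\varepsilon))$ differs from

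$$\frac{\partial\Phi}{\partial\varepsilon}(\tilde\varepsilon,\tilde W)\,(\varepsilon-\tilde\varepsilon)$$

by at most the left side of the last inequality in (18). By Rouché's theorem it has exactly one zero inside the circle, and this zero is simple. This proves the assertion. The implicit function theorem shows also that the solution is analytic in $t$.

The end $t=0.3721$ of the segment lies inside the disc. There the two approximations differ by less than $0.002$, both in $\varepsilon$ and in the norm $\|\cdot\|$. The neighbourhood (17) for the disc is thus contained in that for the segment, and the two solutions continue one another. As $x\to0$, the solution tends to $\varepsilon=0$, $W=1$, so it is the solution of §5. We have obtained an analytic continuation of Hill's solution along the segment and over the disc.

To control $m$, put $\tilde\nu=\sum\tilde c_j^2$ and $\tilde m=\tilde\varepsilon\tilde\nu$. Then

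$$|m-\tilde m|\le\delta|\tilde\nu|+0.67\,\gamma\,\big(2\max_s|\tilde c_s|+\gamma\big).$$

On the segment, $|\tilde m|<0.524$, $|\tilde\nu|<1.01$ and $|\tilde c_s|<0.062$, so that $|m-\tilde m|<0.023$. On the disc, $|\tilde m|<0.527$, $|\tilde\nu|<0.88$ and $|\tilde c_s|<0.084$, so that

$$|m-\tilde m|<0.00185.\tag{19}$$

Throughout the continuation, therefore, $|m|<0.55$. Moreover $|\nu-1|<0.22$, so the integrals (10) remain defined.

**8.** Multiplying out the polynomials on the disc gives

$$\tilde m=m_0+m_1z+m_2z^2+m_3z^3+\cdots,$$

where

$$m_0\approx0.45009+0.26589i,\qquad m_1\approx-0.0010+0.0005i,$$

$$m_2\approx-0.985-0.451i,\qquad m_3\approx1.19+0.49i .$$

On the circle $|z|=0.029$ we find

$$|2m_2z|>0.0626,\qquad\Big|\frac{d\tilde m}{dz}-2m_2z\Big|<0.006 .$$

By (19) and the Schwarz–Pick lemma, on the same circle,

$$\Big|\frac{d}{dz}(m-\tilde m)\Big|\le\frac{0.00185\cdot0.05}{0.05^2-0.029^2}<0.056 .$$

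Rouché's theorem shows that $dm/dz$ has a simple zero $z_*$ with $|z_*|<0.029$. By (19), the value $m_*=m(z_*)$ lies within $0.004$ of $0.450+0.266i$.

Suppose that all the series $b_j(m)$ converged for $|m|<0.55$. Then (11) would persist along the whole continuation. Differentiating it at $z_*$, where $dm/dz=0$, we would have

$$B_j=b_j(m_*)B_0,\qquad\frac{dB_j}{dz}=b_j(m_*)\frac{dB_0}{dz}.\tag{20}$$

We show that this is impossible.

On the unit circle $|W-1|\le0.58$ and $|Z-1|\le0.58$, while $|\nu-1|<0.22$. Hence

$$\Big|\arg\frac{d\tau}{d\sigma}\Big|\le2\arcsin0.58+\arcsin0.22<\frac\pi2 .$$

For $z=z_*$, the point $\eta=e^{2i\tau(\sigma)}$ therefore describes an analytic Jordan curve $\Gamma$ around the origin as $\sigma$ runs from $0$ to $\pi$. The function $H(\eta,z)=ue^{-i\tau}$ is holomorphic near $\Gamma\times\{z_*\}$, and for $z$ near $z_*$,

$$B_j=\frac1{2\pi i}\oint_\Gamma H\,\eta^{-j-1}\,d\eta .$$

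By Walsh's theorem, every continuous function on a Jordan curve surrounding the origin is a uniform limit of polynomials in $\eta$ and $1/\eta$. Consequently a continuous function on $\Gamma$ for which all these integrals vanish is zero.

Since $H$ is not zero, the first equation in (20) gives $B_0\ne0$ at $z_*$. The second then shows that at $z_*$

$$\frac{\partial H}{\partial z}=\frac1{B_0}\frac{dB_0}{dz}\,H\qquad\text{on }\Gamma .$$

For every $z$ we have $\tau=\sigma$ at $\sigma=0$ and at $\sigma=\pi/2$, so that $H(\pm1,z)=W(\pm1)^2$. Write $W(\pm1)=P\pm Q$, where $P$ is the sum of the coefficients of even index and $Q$ the sum of those of odd index. The last equation, taken at $\eta=\pm1$, requires that at $z_*$

$$P\,\frac{dQ}{dz}=Q\,\frac{dP}{dz}.$$

But for $|z|\le0.029$, the correction $W-\tilde W$ contributes at most $0.0023$ to $P$ and $Q$. By the Schwarz–Pick lemma it contributes at most $0.07$ to their derivatives. The table of §6 then gives

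$$|P|>0.9,\qquad\Big|\frac{dQ}{dz}\Big|>0.5,\qquad|Q|<0.6,\qquad\Big|\frac{dP}{dz}\Big|<0.3 .$$

The two sides cannot be equal. This contradiction proves Proposition II. In particular, Hill's series in powers of $m$ and $e^{2i\tau}$ do not converge absolutely at the cusped orbit.

**9.** For the Moon, $m=0.0808489\ldots$, which is about one fifth of the range in Proposition I. The bounds $|b_j|\le M_j$ and Cauchy's inequalities show that cutting off the series for $a_j/a_0$ after $m^n$ leaves an error of at most

$$M_j\,\frac{(5|m|/2)^{n+1}}{1-5|m|/2}.$$

At the thirteenth order, where Hill stopped, this is less than $10^{-10}$ for every $j\ne0$.

The common radius of convergence of Hill's coefficients thus lies between $0.40$ and $0.55$, the upper bound resting on (12)–(15). I expect its exact value to be $|m_*|\approx0.523$. Proving this would require, above all, excluding singularities in the ring $0.4\le|m|<|m_*|$, and I have not done so.

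---

¹ G. W. Hill, Researches in the lunar theory, *Amer. J. Math.* 1 (1878).

² A. M. Lyapunov, On the series proposed by Hill for the representation of the motion of the Moon (1896); English translation by T. S. Ligon, arXiv:2012.00534.

³ I know these later papers only at second hand. For A. Wintner (1929), G. A. Merman and M. S. Petrovskaya (1963), see the account in Ligon's paper cited next. Yu. A. Ryabov's work on Lyapunov's construction is mentioned in §2 of K. Cieliebak, U. Frauenfelder and O. van Koert, arXiv:1704.08568. The figures $0.21$ and $0.258$ are quoted from memory.

⁴ T. S. Ligon, Hill's lunar equations, series, convergence, motion of the perigee, arXiv:2512.08961.

⁵ This is equation (9) of Lyapunov's memoir. Equations (1) and (7) above correspond to his equations (12) and (5).
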